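# Propagation of nonlinear optical pulses at all distances

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous déterminons, dans le cadre de la théorie de la modulation et à toute distance, l'étalement d'une impulsion gaussienne d'amplitude quelconque sur un fond uniforme dans un milieu Kerr défocalisant. Chaque moitié de l'impulsion déferle une seule fois, puis porte une unique onde de choc dispersive à une seule phase.

**Abstract.** We solve the modulation problem for a Gaussian light pulse on a uniform background in a defocusing Kerr medium, for every amplitude and every propagation distance. We prove that each half of the pulse breaks exactly once, at a point which we characterize exactly. From then on it carries a single dispersive shock wave, whose four Riemann invariants all vary and are given implicitly by quadratures. No secondary breaking and no second oscillatory phase ever occur.

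## 1 Introduction

A broad beam in a defocusing medium behaves like a compressible fluid. A bump of intensity on a uniform background splits in two, each half steepens and breaks, and two dispersive shock waves form [2]. Isoard, Kamchatnov and Pavloff [1] described the stage before breaking for a Gaussian bump, using an approximate Riemann function in Ludford's method [3]. They estimated the breaking time by assuming that the steepest part of the initial profile breaks first, and that the other Riemann invariant has its background value there. They left open the later stage, in which four Riemann invariants vary together.

The stage before breaking can be solved exactly [4,5], and the approximation of [1] has been extended to other nonlinearities [6]. The shock has been described for a parabolic bump, where only two of the four invariants vary [5]. The Gurevich–Pitaevskii matching problem [7] for the nonlinear Schrödinger (NLS) equation has been treated by the generalized hodograph method [8–10]. Hodograph formulas alone do not show that the solution stays single-valued, or that one phase is enough. For the Korteweg–de Vries equation with monotone data, Tian [11] proved this under a sign condition on a third derivative, and Grava [12] bounded the number of phases by higher derivatives. We know of no such theorem for an NLS pulse, where the shock forms while the two counter-propagating waves still overlap.

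In the present work we prove one. It holds for all distances and for an explicit class of profiles which contains every Gaussian bump. The idea of using a third derivative is Tian's, and the number of phases is selected by a variational principle of Lax–Levermore type [13–15]. The new ingredients are the inequality of Lemma 1, the uniqueness of the breaking point, and the contour arguments of Lemmas 3–5. As in [10–12], the result concerns the modulation equations. We do not prove convergence of the NLS field to the modulated wave.

The paper is organized as follows. Sec. 2 presents the model. Sec. 3 treats the dispersionless stage and locates the breaking point. Sec. 4 treats arbitrary distances and ends with the main theorem. Sec. 5 contains our conclusions.

## 2 The model

In the units of [1], where the "time" $t$ is the propagation distance, the field obeys

$$ i\psi_t=-\tfrac12\psi_{xx}+|\psi|^2\psi,\qquad \psi(x,0)=\sqrt{\bar\rho(x)} .\tag{1}$$

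The case of main interest is

$$\bar\rho(x)=\rho_0+\rho_1e^{-2x^2/x_0^2},\qquad \rho_0,\rho_1,x_0>0. \tag{2}$$

More generally, let $\bar\rho$ be even and real analytic, with $\bar\rho'<0$ for $x>0$, $\bar\rho''(0)<0$ and $\bar\rho(\infty)=\rho_0>0$. Put $c_0=\sqrt{\rho_0}$ and $c_m=\sqrt{\bar\rho(0)}$. Define $w(a)\ge0$ by $\bar\rho(w(a))=a^2$, and set $n=-w'$, $P=an$ and $D=a\,d/da$. We assume that for all $a\in(c_0,c_m)$ and $\vartheta\in[\frac12,1]$,

$$D^2P-\beta\,DP+\gamma P>0,\qquad \beta=\frac{13+10\vartheta}{8},\quad \gamma=\frac{9+20\vartheta+180\vartheta^2}{128}.\tag{H}$$

We check in Sec. 3.2 that (2) always satisfies (H).

**Modulation equations.** For a broad pulse, the local state is described by Riemann invariants $\lambda_1<\lambda_2<\dots$, which bound the gaps $(\lambda_1,\lambda_2),(\lambda_3,\lambda_4),\dots$ of the local spectrum. Let $R(k)=\prod_j(k-\lambda_j)^{1/2}$. Throughout, $k$ lies in the upper half-plane and values on the real axis are limits from above. Let $U,V$ be the real polynomials such that

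$$U/R=1+O(k^{-2}),\qquad V/R=2k+O(k^{-2}),\tag{3}$$

with $U/R$ and $V/R$ of zero integral over each gap after the first. The modulation equations are [16]

$$\partial_t\lambda_j+\frac{V(\lambda_j)}{U(\lambda_j)}\,\partial_x\lambda_j=0 .\tag{4}$$

With one gap, the invariants are $\lambda^\pm=u/2\pm\sqrt\rho$, and $U=k-u/2$, $V=k^2-u^2/4+R^2$. The velocities are $u\pm\sqrt\rho$, so (4) is the dispersionless system of [1]. With two gaps, (4) are the Whitham equations of a single-phase wave train. Each further gap would add a phase.

**Selection of the gaps.** We do not prescribe the number of gaps. Let

$$\tau(k)=\int_0^\infty(\bar\rho(y)-k^2)_+^{1/2}dy,\qquad A(k)=-\tau'(k)=\int_k^{c_m}\frac{k\,n(a)\,da}{\sqrt{a^2-k^2}}\quad(c_0<k<c_m).\tag{5}$$

The even function $\tau$ is infinite for $|k|<c_0$ and zero for $|k|\ge c_m$. Taking $\sqrt{c_m^2-\bar\rho(y)}$ as integration variable shows that $A$ is analytic and positive on $(c_0,c_m]$. With $\Lambda=(-\partial_k^2)^{1/2}$, let $h(k;x,t)$ minimize

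$$E[h]=\int\left[\tfrac12h\,\Lambda h-(x-2tk)h\right]dk\quad\text{over } h\in H^{1/2}(\mathbb R),\ |h|\le\tau .\tag{6}$$

Define

$$S(k)=x-2tk+\frac1\pi\int\frac{h'(s)\,ds}{s-k}=x-2tk+O(k^{-2}).\tag{7}$$

On the real axis, $\operatorname{Im}S=h'$ and $\mu:=\operatorname{Re}S=x-2tk-\Lambda h$. By strict convexity, the minimizer is characterized on $I=(-c_m,c_m)$ by

$$\mu\ge0\ \text{ where } h>-\tau,\qquad \mu\le0\ \text{ where } h<\tau .\tag{8}$$

A point of $I$ is an *upper* or *lower contact point* if $h=\tau$ or $h=-\tau$ there. A *band* is a component of the contact set that is not a single point. The *gaps* are the remaining intervals of $I$, and their ends are the *edges* $\lambda_j$.

At $t=0$ one checks that (8) is satisfied by

$$S=\int_0^x\frac{k\,dy}{\sqrt{k^2-\bar\rho(y)}},\qquad h=\int_0^x(\bar\rho(y)-k^2)_+^{1/2}dy .\tag{9}$$

Thus $h$ is the WKB tunnelling exponent of the Zakharov–Shabat problem, and the edges are the initial invariants $\pm\sqrt{\bar\rho(x)}$. We shall prove that the edges solve (4). The symmetry $h(k;-x,t)=-h(-k;x,t)$ reduces the problem to $x\ge0$.

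## 3 The dispersionless stage of evolution

### 3.1 Riemann variables and Euler–Poisson equation

Suppose there is one gap $(-l,r)$, with $c_0<l\le r<c_m$. Let the left band be upper, and let $h=\varepsilon\tau$ on the right band, with $\varepsilon=\pm1$. Write $u=r-l$ and $c=\sqrt\rho=(r+l)/2$, and let $B$ be the union of the bands. Since $S$ is imaginary on the gap, Cauchy's formula for $S/R$ gives (compare [17])

$$S=R(k)\left[-2t+\frac1\pi\int_B\frac{h'(s)\,ds}{R(s)(s-k)}\right].\tag{10}$$

The expansion (7) holds if and only if

$$\begin{aligned}
Y:=x-ut&=\frac1\pi\int_l^{c_m}\frac{A(s)\,ds}{\sqrt{(s-l)(s+r)}}+\frac\varepsilon\pi\int_r^{c_m}\frac{A(s)\,ds}{\sqrt{(s-r)(s+l)}},\\
c^2t&=\frac1\pi\int_l^{c_m}\frac{(s+u/2)A(s)\,ds}{\sqrt{(s-l)(s+r)}}-\frac\varepsilon\pi\int_r^{c_m}\frac{(s-u/2)A(s)\,ds}{\sqrt{(s-r)(s+l)}}.
\end{aligned}\tag{11}$$

The signs $\varepsilon=+1$ and $-1$ correspond to regions 3 and 2 of [1]. In this section we use (10) and (11) to define $S$, $x$ and $t$ for all $(l,r)$, whether or not (8) holds. Subscripts denote partial derivatives.

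A variation $\delta S$ is imaginary on the gap and real elsewhere on the axis, with at most inverse square roots at the edges. Hence $R\,\delta S$ is a real polynomial, and (7) gives

$$\delta S=(U\delta x-V\delta t)/R .\tag{12}$$

Since $S_r$ is bounded at $-l$ and $S_l$ is bounded at $r$, we get the hodograph equations

$$x_r=(u-c)t_r,\qquad x_l=(u+c)t_l,\qquad\text{whence}\quad ct_r=-t-Y_r .\tag{13}$$

Differentiating (13) gives

$$(c^{3/2}t_l)_r=-\tfrac34c^{1/2}t_r,\qquad (c^{3/2}t_r)_l=-\tfrac34c^{1/2}t_l,\qquad (c^3t_r)_r=-c^2Y_{rr}.\tag{14}$$

The first two relations are forms of the Euler–Poisson equation.

For the rest of this section $\varepsilon=+1$. We integrate (12) in $r$, using $\mu(k)=0$ when $r=k$. For $r<k<c_m$ this gives

$$\mu(k;l,r)=\int_r^k\sqrt{\frac{k+l}{k-s}}\left(2k-\frac{3s-l}{2}\right)t_r(l,s)\,ds ,\tag{15}$$

where the kernel is positive.

### 3.2 A convexity property of the solution

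**Lemma 1.** *Under (H), $Y_{rrr}<0$ for $c_0<l\le r<c_m$. Every Gaussian profile (2) satisfies (H).*

*Proof.* Write $\langle F(s)\rangle_z=\frac2\pi\int_0^{\pi/2}F(z\cos^2\phi+a\sin^2\phi)\,d\phi$. Inserting (5) in (11) gives $Y=\int_r^{c_m}nN_1\,da+\int_l^{c_m}nN_2\,da$, where

$$N_1=\Big\langle\frac{s}{\sqrt{(s+a)(s+l)}}\Big\rangle_r,\qquad N_2=\Big\langle\frac{s}{\sqrt{(s+a)(s+r)}}\Big\rangle_l .$$

For $a>r$, Cauchy's theorem applied to $k/(R\sqrt{k^2-a^2})$ gives $N_1+N_2=1$. By analyticity this holds for all $a>0$. Therefore

$$Y=w(r)+\int_l^r n(a)N_2\,da .$$

Put $\vartheta=r/(r+l)\in[\frac12,1)$ and $\nu_j=\partial_r^jN_1|_{a=r}$. The averages of $\cos^2\phi$ and $\cos^4\phi$ are $\frac12$ and $\frac38$, so

$$\nu_0=\sqrt{\vartheta/2},\qquad \nu_1=\frac{3-2\vartheta}{8r}\,\nu_0,\qquad \nu_2=\frac{3(12\vartheta^2-12\vartheta-5)}{128r^2}\,\nu_0 .$$

Let primes denote $r$-derivatives at fixed $l$, with $n=n(r)$ outside the integrals. Then

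$$\begin{aligned}
Y_r&=-n\nu_0+\textstyle\int_l^rn\,\partial_rN_2\,da,\\
Y_{rr}&=-(n\nu_0)'-n\nu_1+\textstyle\int_l^rn\,\partial_r^2N_2\,da,\\
Y_{rrr}&=-(n\nu_0)''-(n\nu_1)'-n\nu_2+\textstyle\int_l^rn\,\partial_r^3N_2\,da .
\end{aligned}$$

The formula for $N_2$ shows that $(-1)^j\partial_r^jN_2>0$. We drop the integrals and expand the other terms, using $n=P/r$ and $r\vartheta'=\vartheta(1-\vartheta)$:

$$Y_r\le-\frac n2,\qquad r^2Y_{rr}\ge\nu_0\Big[\frac{1+6\vartheta}{8}P-DP\Big],\qquad r^3Y_{rrr}\le-\nu_0\big[D^2P-\beta DP+\gamma P\big].\tag{16}$$

This proves the first claim.

For (2), put $\xi=\ln[\rho_1/(a^2-\rho_0)]$, $\eta=\rho_0/(a^2-\rho_0)$ and $\sigma=(1+\eta)/\xi$. Then $P$ is proportional to $(1+\eta)/\sqrt\xi$, and

$$DP/P=\sigma-2\eta,\qquad D\eta=-2\eta(1+\eta),\qquad D\sigma=2\sigma^2-2\eta\sigma .$$

The left side of (H), divided by $P$, is therefore

$$3\sigma^2-(6\eta+\beta)\sigma+8\eta^2+(4+2\beta)\eta+\gamma .$$

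Its discriminant in $\sigma$ is $-60\eta^2-(48+12\beta)\eta-(12\gamma-\beta^2)$. This is negative, because

$$12\gamma-\beta^2=\frac{980\vartheta^2-140\vartheta-115}{64}\ge\frac{15}{16}\qquad\text{for }\vartheta\ge\tfrac12.\qquad\square$$

### 3.3 Wave breaking

At fixed $t$, (13) gives $dx=-2c\,t_r\,dr=2c\,t_l\,dl$. The gradient of $\lambda^+$ is thus infinite where $t_r=0$.

**Lemma 2.** *The equations $t_r=t_{rr}=0$ have exactly one solution $(l_*,r_*)$ with $c_0<l<r<c_m$. For $l\ge l_*$ one has $t_r>0$, except at this point. For $l<l_*$, $t_r$ is negative on one interval $r_1(l)<r<r_2(l)$ and positive outside its closure. Moreover $t_l<0$ for $l<l_*$ and $r\le r_1(l)$.*

*Proof.* At $r=l$ we have $t=0$ and $t_r=-t_l=n(l)/2l>0$. By (13) and (16), $ct_r\ge n(r)/2-t$. Now $n(r)\to\infty$ as $r\to c_m$, while $t$ stays bounded. By (14) and Lemma 1, the function $r\mapsto c^3t_r$ therefore has a unique minimum point $\hat r(l)\in[l,c_m)$. It decreases before this point and increases after it. The point $\hat r(l)$ and the minimum value $M(l)$ are continuous, and $M>0$ near $c_m$.

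By (14), $t_l(l,r)<0$ whenever $t_r\ge0$ on $\{l\}\times[l,r]$. At a zero of $M$ the minimum is interior and nondegenerate, so

$$M'=c^3t_{rl}=-\tfrac34c^2t_l>0 .$$

Hence $M$ has at most one zero.

Suppose that $M\ge0$ everywhere. The first relation in (14) gives $-t_l(l,r)\ge Cn(l)$ with $C>0$. Since $n$ is not integrable at $c_0$, the second relation gives $t_r\to-\infty$ as $l\to c_0$, a contradiction.

So $M$ has exactly one zero $l_*$, where it changes sign. Finally, $t_r=t_{rr}=0$ is equivalent to $r=\hat r(l)$ and $M(l)=0$. The other claims follow. $\square$

We define

$$t_{\rm WB}=t(l_*,r_*),\qquad x_{\rm WB}=x(l_*,r_*).\tag{17}$$

## 4 The dispersive stage of evolution

From now on $t>0$. Secs. 4.1 and 4.2 do not use (H).

### 4.1 Bands and gaps

**Existence and regularity.** We use two classical devices, a Lewy–Stampacchia bound and the reflection of a square [18].

Take $L>L_0:=|x|+2c_mt$ and replace $\tau$ by $\tau_L=h(\cdot\,;L,0)$. By (9), $\tau_L$ is Lipschitz and $\Lambda\tau_L$ has only logarithmic singularities. Put $g=|x-2tk|+|\Lambda\tau_L|$ and minimize

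$$E[h]+\int_Ig\,(|h|-\tau_L)_+\,dk$$

over $H^{1/2}$ functions vanishing outside $I$. On $I$ the minimizer satisfies $|\mu|\le g$ and $\mu h\ge0$. Also $\mu=g\operatorname{sgn}h$ where $|h|>\tau_L$, and $\mu=0$ where $|h|<\tau_L$.

Testing with $(h-\tau_L)_+$ and using $\int v_+\Lambda v\ge\int v_+\Lambda v_+$ gives $h\le\tau_L$. Likewise $h\ge-\tau_L$. The same test on the difference of two solutions shows that $h$ increases with the field $x-2tk$. Hence $h$ is nondecreasing in $x$, and

$$h(k;x-2c_mt,0)\le h(k;x,t)\le h(k;x+2c_mt,0).\tag{18}$$

Contact therefore occurs only for $k^2\ge\bar\rho(L_0)$, where $\tau_L=\tau$. So $h$ satisfies (8) and solves (6).

Outside $I$, the bound $|h|\le\tau_L$ shows that $\Lambda h$ is at most logarithmic. There are no point masses at $\pm c_m$, since $\Lambda h\in H^{-1/2}$. Thus $S-(x-2tk)$ lies in all Hardy spaces with exponent $1<p<\infty$.

Near a point with $c_0<|k|<c_m$ and $h>-\tau$, put

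$$G=S-i\tau',$$

with $\tau'$ continued analytically. Then $\operatorname{Im}G^2=2\mu\,(h-\tau)'=0$ almost everywhere, so $G^2$ extends analytically across the axis. It does not vanish identically, for otherwise the contact would extend to $\pm c_0$. We have $G^2\ge0$ on the contact set and $G^2\le0$ in gaps. Near lower contact points the same holds for $S+i\tau'$.

Consequently $S$ is locally Hölder up to $I$, and the contact set is locally a finite union of intervals and points. The zeros of $G$ have orders in $\frac12\mathbb N$. We call an edge *simple* if the order there is $\frac12$. The minimizer depends continuously on $(x,t)$ in $H^{1/2}$, and the Hardy bounds are locally uniform. So $h$ and $\mu$ are jointly continuous in $(k,x,t)$ for $k\in I$.

**Lemma 3.**

1. *$h'(0)\le0$. If $x\ge0$, then $h(-k)\ge|h(k)|$ for $k\ge0$.*
2. *There is at least one band. Every upper contact point lies to the left of every lower one.*
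3. *The contact set has finitely many components.*

*Proof.* (1) Suppose the odd function $v(k)=h(k)-h(-k)$ has a positive maximum over $k>0$, at $k_0$. Pairing $s$ with $-s$ in the singular integral for $\Lambda$ gives $\Lambda v(k_0)>0$. But (8) gives $\mu(k_0)\ge0\ge\mu(-k_0)$, so $\Lambda v(k_0)\le-4tk_0$, a contradiction. Hence $h(-k)\ge h(k)$ for $k\ge0$, and $h'(0)\le0$. For $x\ge0$, symmetry and monotonicity give $-h(-k;x)=h(k;-x)\le h(k;x)$.

(2) By (8), $\operatorname{Im}(kS^2)=2k\mu h'\le0$ on the axis. Therefore

$$kS^2=(\text{a cubic polynomial})+\int\frac{dm(s)}{k-s},$$

where $m\ge0$ is a measure carried by the bands. If $m=0$, then $S^2$ is a polynomial, so $S=x-2tk$. This is impossible because $\mu=0$ near $0$.

A zero of $h'$ in $I$ lies off the contact set and is a double zero of $kS^2$. If there were three such zeros $z_j$, the divided difference of $kS^2$ at $z_1,z_1,z_2,z_2,z_3,z_3$ would vanish. But it equals $-\int\prod_j(z_j-s)^{-2}dm(s)<0$.

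So $h'$ has at most two zeros. Since $h(\pm c_m)=0$, $h$ has at most one zero in $I$. By (1) and symmetry, a change of sign can only be from positive to negative.

(3) Suppose that contact points $k_j$ accumulate at $c_m$, and that $h>0$ near $c_m$. The other cases are identical. By (2), $h$ decreases near $c_m$, so $h\ge C(c_m-k_j)$ on $[2k_j-c_m,k_j]$. Hence $\int h(s)(c_m-s)^{-2}ds=\infty$, and $\mu(k)\to+\infty$ as $k\downarrow c_m$.

Near $c_m$, $\operatorname{Im}G^2$ equals $0$ on the left and $2\mu A$ on the right. Thus $G^2$ differs by an analytic function from

$$\frac2\pi\int_{c_m}^{c_m+\delta}\frac{\mu(s)A(s)}{s-k}\,ds .$$

So $G^2\to+\infty$ as $k\uparrow c_m$. There is then no gap near $c_m$, and a single band reaches $c_m$. $\square$

### 4.2 The rarefaction side

**Lemma 4.** *For every $x$, the upper contact set in $k<0$ is empty or is one band $(-c_m,\lambda_1]$. In the latter case $\mu>0$ inside the band and the edge is simple. The mirror statement holds for the lower contact set in $k>0$.*

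*Proof.* Let $z<0$ be an upper contact point with $\mu(z)=0$. It suffices to show that $z$ is a simple edge with a band on its left. Assume that it is not.

Define a step function $\theta(s)$ on $I$ by the following table. By Lemma 3 there is no lower band to the left of $z$.

| | upper band | gap | lower band |
|---|---|---|---|
| $s<z$ | $0$ | $\pi/2$ | none |
| $z<s<0$ | $\pi$ | $3\pi/2$ | $2\pi$ |
| $s>0$ | $2\pi$ | $5\pi/2$ | $3\pi$ |

Put $\theta=0$ for $s<-c_m$. For $s>c_m$, put $\theta=3\pi$ if a lower band reaches $c_m$, and $\theta=2\pi$ otherwise. If $\theta$ jumps by $\theta_j$ at $s_j$, let

$$f(k)=e^{i\theta(+\infty)}\prod_j(k-s_j)^{-\theta_j/\pi}.$$

Then $\arg f=\theta$ on the axis, and $f\sim k^{-2}$ or $f\sim-k^{-3}$ at infinity. Away from $z$ and $0$, $f$ has at most inverse square roots.

Let $S_0$, $h_0$, $\mu_0$, $G_0$ refer to the solution (9) at $x=w(|z|)$. Its gap is $(z,|z|)$, its edges are simple, and $\mu_0>0$ for $|s|>|z|$. Put $T=S-S_0$. Integrate $Tf$ along the axis, passing above $z$ and $0$. By Cauchy's theorem, the imaginary part of the integral is $2\pi t$ or $0$. We show that it is negative, by examining each contribution.

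- Outside $I$, $Tf$ is real.
- On gaps, $\operatorname{Im}(Tf)=-\mu_0\operatorname{Im}f$. This is zero for $|s|<|z|$ and negative for $|s|>|z|$.
- On upper bands, $\operatorname{Im}(Tf)=(\tau'-h_0')f$. This is zero for $|s|>|z|$. For $|s|<|z|$ it is negative, because $\tau'-h_0'$ has the sign of $-s$ and $f$ has the sign of $s$.
- On lower bands, $\operatorname{Im}(Tf)=-(\tau'+h_0')f$. This is negative, because $-(\tau'+h_0')$ has the sign of $s$ and $f$ has the sign of $-s$.
- Near $0$, $f\simeq iC/k$ with $C>0$, and $T(0)=ih'(0)$. The indentation contributes $\pi Ch'(0)\le0$.

It remains to consider $z$, where $T=G-G_0=O(|k-z|^{1/2})$. If there is a gap on the left of $z$ or a band on its right, then $f=O(|k-z|^{-1})$. The indentation contributes nothing, and that gap or band contributes a strictly negative amount.

Otherwise $z$ is an edge with a band on its left. By assumption it is not simple, so $G=O(|k-z|^{3/2})$. On the left of $z$ we have $f\simeq C_1(z-k)^{-3/2}$ and $G_0\simeq C_2(z-k)^{1/2}$, with $C_1,C_2>0$. Thus $Tf\simeq C_1C_2/(k-z)$, and the indentation contributes $-\pi C_1C_2<0$.

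In all cases the total is negative, a contradiction. $\square$

### 4.3 The compression side

Let $x\ge0$. By Lemmas 3 and 4, the contact set in $k<0$ is exactly one upper band $(-c_m,-l]$, and all positive contact points satisfy $k\ge l$.

Let $b$ be the edge of the lower band if there is one, and $b=c_m$ otherwise. Let $Z$ be the sum of the orders of the zeros of $G$ in $[l,b)$. Unless an upper band reaches $c_m$, we add $\frac12$ to $Z$ and attach this extra weight to the point $b$. Since $G$ is imaginary just to the left of $l$, $Z$ is half an odd integer.

**Lemma 5.** *One has $Z\le\frac52$. At most one upper component in $k>0$ fails to reach $c_m$, so there are at most two gaps. If there are two, all their edges in $I$ are simple.*

*Proof.* Suppose that $Z\ge\frac72$. Go through the counted points from right to left, and collect their weights until the total is $\frac72$. The last point may be counted only in part. This gives points $k_1>\dots>k_J\ge l$ and weights $\alpha_j>0$. Put

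$$f(k)=(k+l)^{-1/2}\prod_j(k-k_j)^{-\alpha_j},\qquad \sum_j\alpha_j=\tfrac72 .$$

Let $\Gamma$ consist of $[-c_m,-l]$ and a path from a point $k_0\in(c_0,l)$ to $c_m$ passing just above the $k_j$. For any function $F$ define

$$\mathcal J[F]=\operatorname{Re}\int_\Gamma\tau'F\,dk .$$

We compute the sign of $\mathcal J[f]$ in two ways.

First, $Sf=O(k^{-3})$, so its integral along the axis vanishes. Writing $S=i\tau'+G$ on $(k_0,c_m)$, we obtain

$$0=\mathcal J[f]+\int_{k_0}^{c_m}\operatorname{Im}(Gf)\,dk .$$

On $(k_0,k_J)$ we have $f=i|f|$, so $\operatorname{Im}(Gf)=\mu|f|\ge0$. On $(k_J,b)$, $Gf$ is real by construction. On a lower band, $\operatorname{Im}(Gf)=2Af>0$. Hence $\mathcal J[f]\le0$.

Second, (11) with $\varepsilon=+1$ reads $\mathcal J[(k+l)^{-1/2}(k-r)^{-1/2}]=-\pi Y(l,r)$. We differentiate this three times in $r$. We then use Feynman's formula

$$\prod_j(k-k_j)^{-\alpha_j}=\mathbb E\,(k-r)^{-7/2},$$

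where $r=\sum_j\xi_jk_j$ and $(\xi_j)$ has the Dirichlet distribution with parameters $(\alpha_j)$. Since $r\ge l$, Lemma 1 gives

$$\mathcal J[f]=\frac{8\pi}{15}\,\mathbb E\,[-Y_{rrr}(l,r)]>0 .$$

If $k_1=c_m$, positivity follows by letting $k_1\uparrow c_m$ and using Fatou's lemma. This contradiction proves $Z\le\frac52$.

Now consider an upper component in $k>0$ that does not reach $c_m$. Its ends contribute at least $1$ to $Z$, even if it is a single point. Between it and the next contact point, or $c_m$, the function $\tau-h$ has an interior maximum. Indeed, it vanishes at the left end, and at the right end it either vanishes or has slope $2\tau'<0$. This maximum is a zero of $G$ of order at least $1$.

A further $\frac12$ comes from $b$, or from the edge of the upper band reaching $c_m$. So one such component already exhausts $Z$, and the upper edges are then simple. The remaining edges are simple by Lemma 4. $\square$

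With two gaps, $h=\tau$ on $[-c_m,\lambda_1]\cup[\lambda_2,\lambda_3]$ and $h=\varepsilon\tau$ on $[\lambda_4,c_m]$. Cauchy's formula gives

$$S=\frac{R(k)}\pi\int_B\frac{h'(s)\,ds}{R(s)(s-k)} .$$

Put $I_j=\frac1\pi\int_Bs^jh'(s)\,ds/R(s)$, $m_1=\frac12\sum\lambda_j$ and $m_2=\frac12m_1^2+\frac14\sum\lambda_j^2$. The expansion (7) and the continuity of $h$ give four equations for the four invariants:

$$I_0=2t,\qquad I_1=2tm_1-x,\qquad I_2=2tm_2-xm_1,\qquad \int_{\lambda_3}^{\lambda_4}\operatorname{Im}S\,dk=\varepsilon\tau(\lambda_4)-\tau(\lambda_3).\tag{19}$$

### 4.4 Results

**Theorem.** *Let $\bar\rho$ satisfy the assumptions of Sec. 2, for instance any Gaussian profile (2). Let $x\ge0$, and define $t_{\rm WB}$ and $x_{\rm WB}$ by (17).*

1. *For $t\le t_{\rm WB}$ there is one gap at every $x$.*
2. *For $t>t_{\rm WB}$ there are continuous functions $0<x_s(t)<x_h(t)$, both tending to $x_{\rm WB}$ as $t\downarrow t_{\rm WB}$. There are exactly two gaps for $x_s<x<x_h$, and one gap elsewhere. At $x_s$ one has $\lambda_2=\lambda_3$ (soliton edge), and at $x_h$ one has $\lambda_3=\lambda_4$ (harmonic edge).*
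3. *The edges satisfy (11) where there is one gap and (19) where there are two. They are continuous, and the two edges which do not merge at $x_s$ or $x_h$ continue there into $\lambda^\pm$. The largest edge equals $c_m$ on one curve $x_m(t)$, where $\varepsilon$ changes sign.*
4. *Away from these three curves and the point $(x_{\rm WB},t_{\rm WB})$, the edges are real analytic and solve (4). At that point $\partial_x\lambda^+$ is infinite.*

*Proof.* **Step 1: the edges as graphs.** For $c_0<k<c_m$, let $X_+(k,t)$ be the least $x$ with $h(k)=\tau(k)$. Let $X_-(k,t)$ be the greatest $x$ with $h(k)=-\tau(k)$. Then $X_-<X_+$, and $X_+>0$ by Lemma 3. By (18), $|X_\pm\mp w(k)|\le2c_mt$, so $X_\pm\to\pm\infty$ as $k\to c_0$.

For $x>X_+(k)$, the difference $v=h(\cdot\,;x)-h(\cdot\,;X_+(k))$ is nonnegative and vanishes at $k$. Thus $\Lambda v(k)\le0$, which gives $\mu(k;x)\ge x-X_+(k)>0$. Hence the set $\{x>X_+\}=\{\mu>0\}$ is open, while $\{x\ge X_+\}=\{h=\tau\}$ is closed. So $X_+$ is continuous in $(k,t)$, and likewise $X_-$.

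By Lemma 4, $X_-$ is strictly increasing in $k$. By Lemma 5, the level sets of $X_+$ are finite. The positive edges are solutions of $X_\pm(k,t)=x$, and $\lambda_1=-l$ is given by $X_-(l,t)=-x$.

**Step 2: $X_+$ is not increasing on any interval $[k_1,c_m)$.** Suppose it is. At $x=X_+(\lambda_3)$, with $\lambda_3>k_1$, there is then an upper band containing $[k_1,\lambda_3]$ and no upper contact beyond it. In this configuration $h'/R>0$ on all bands, and $|R|\le C(c_m-s)$ on $[k_1,\lambda_3]$. So $I_0\to\infty$ as $\lambda_3\to c_m$, which contradicts $I_0=2t$.

**Step 3: $X_+$ has at most one local maximum, and none if $t\le t_{\rm WB}$.** At a local maximum $k_h$, with $x=X_+(k_h)$, the function $\mu\ge0$ vanishes inside a band, to order at least $2$. By Lemma 5 this zero is unique, and there is one gap $(-l,r)$, with $\varepsilon=+1$ and a simple edge $r<k_h$. By (15), $t_r(l,r)>0$, and $t_r<0$ somewhere between $r$ and $k_h$. So $(l,r)$ lies in

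$$\Omega=\{c_0<l<l_*,\ \ l\le r<r_1(l)\}.$$

In $\Omega$ we have $t_r>0>t_l$. The function $t(l,r_1(l))$ has derivative $t_l<0$ and tends to $t_{\rm WB}$ as $l\uparrow l_*$. Hence each level set of $t$ in $\Omega$ is the graph of an increasing function $r(l)$, over an interval starting at $c_0$.

Along this graph $x$ decreases with $l$. By (12), $d\mu(k)=(U/R)\,dx$ for $k>r$, with $U/R>0$. So if $\mu\ge0$ on $(r,c_m)$ at one point of the graph, then $\mu>0$ on $(r,c_m)$ at all points with larger $x$. There is therefore at most one local maximum.

If $t\le t_{\rm WB}$, the graph extends to $l=l_*$, where $\mu\ge0$ by (15) and Lemma 2. There is then no local maximum.

**Step 4: there is a local maximum if $t>t_{\rm WB}$.** Otherwise, by Steps 1 and 2, $X_+$ is strictly decreasing. Each $r\in(c_0,c_m)$ is then the edge of a one-gap state with $\varepsilon=+1$. The other edge $l(r)\le r$ is continuous and increasing, and $t_r\ge0$ by (15).

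Since $w$ is unbounded, so is $P$ near $c_0$. Hence there are points $r<l_*$ near $c_0$ with $DP(r)<0$. At such a point $Y_{rr}>0$ by (16), so $r<\hat r(l)$ and hence $r\le r_1(l)$.

As $r$ increases, $(l,r)$ cannot cross the strip $r_1<r<r_2$, where $t_r<0$. Since $\hat r$ stays away from $c_m$ on compact sets, $l$ must reach $l_*$ at some $r\le r_*$. Then $t=t(l_*,r)\le t_{\rm WB}$, a contradiction.

**Step 5: the shock region.** For $t\le t_{\rm WB}$, $X_+$ is strictly decreasing. For $t>t_{\rm WB}$ it decreases to a local minimum $x_s$ at $k_s$, rises to a local maximum $x_h$ at $k_h$, and then decreases. These strict extrema are unique, so they depend continuously on $t$.

The functions $X_+$ and $X_-$ have the same limit $x_m(t)$ at $c_m$. If not, two values $x'<x$ would both have a gap containing some interval $(k_1,c_m)$. The difference $v\ge0$ of their minimizers would satisfy $\Lambda v=x-x'$ there. The maximum principle would give

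$$v\ge(x-x')\sqrt{(k-k_1)(c_m-k)},$$

which contradicts $v\le2\tau=O(c_m-k)$.

The edges are thus the inverses of the monotone branches of $X_\pm$. This gives the number of gaps, the continuity and the matching.

Now let $t\downarrow t_{\rm WB}$, and fix $l'<l_*$. On the level curve $t=t_{\rm WB}$ at $l=l'$, Step 3 shows that $\mu/R$ is positive on $[r,c_m)$. By (15) it tends to infinity at $c_m$, uniformly for nearby $(l,r)$. Positivity therefore persists for $t$ near $t_{\rm WB}$, and the state at $x_h$ has $l>l'$.

So at $x_h$ we have $l\to l_*$ and $r\to r_*$, and (15) gives $k_h\to r_*$. Since $r<k_s<k_h$, both $x_s$ and $x_h$ tend to $x_{\rm WB}$. The state at $(x_{\rm WB},t_{\rm WB})$ is $(l_*,r_*)$, where $t_r=0$ and $\partial_x\lambda^+$ is infinite.

**Step 6: the modulation equations.** By Lemmas 4 and 5, the only edge that can fail to be simple is the edge $r$ of a one-gap state with $\varepsilon=+1$. Near it, $G=Rq$ with $q$ real analytic. The conditions $\mu\ge0$ and $h\le\tau$ force $q\ge0$ on both sides of $r$. So $q(r)=0$ implies $q'(r)=0$. By (15) this means $t_r=t_{rr}=0$, which happens only at $(x_{\rm WB},t_{\rm WB})$.

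Away from this point and the three curves, the edges are thus distinct, interior to $I$ and simple. Near each of them,

$$S=\pm i\tau'+g_j(k-\lambda_j)^{1/2}+\dots,\qquad g_j\ne0 .$$

Any variation satisfying the linearization of (11) or (19) obeys (12). For two gaps the argument is that of Sec. 3.1, with the last equation in (19) giving $\int_{\lambda_3}^{\lambda_4}\delta S\,dk=0$. Comparing singularities at $\lambda_j$ yields

$$\delta\lambda_j=C_j\,[\,U(\lambda_j)\,\delta x-V(\lambda_j)\,\delta t\,]$$

with finite constants $C_j$. Taking $\delta x=\delta t=0$ shows that the Jacobian with respect to the $\lambda_j$ is invertible. The edges are therefore analytic, and they satisfy (4). Here $U(\lambda_j)\neq0$, because the normalization places one zero of $U$ inside each gap. $\square$

## 5 Conclusion

We have extended the description of [1] from short distances to all distances, with no approximation beyond modulation theory itself. For a Gaussian pulse of any amplitude, the breaking point is fixed by the unique solution of $t_r=t_{rr}=0$. Beyond it, each half of the pulse carries exactly one single-phase shock, governed by (19), and all four Riemann invariants vary across it. The same holds for every profile of Sec. 2 that satisfies the local inequality (H). We have not determined the phase of the fringes, nor estimated the difference between the modulated wave and the solution of (1).

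## References

1. M. Isoard, A. M. Kamchatnov and N. Pavloff, *Short-distance propagation of nonlinear optical pulses*, 22e Rencontre du Non Linéaire, p. 33 (2019).
2. W. Wan, S. Jia and J. W. Fleischer, Nature Phys. **3**, 46 (2007).
3. G. S. S. Ludford, Proc. Camb. Phil. Soc. **48**, 499 (1952).
4. M. G. Forest, C.-J. Rosenberg and O. C. Wright, Nonlinearity **22**, 2287 (2009).
5. M. Isoard, A. M. Kamchatnov and N. Pavloff, Phys. Rev. A **99**, 053819 (2019).
6. M. Isoard, A. M. Kamchatnov and N. Pavloff, *Dispersionless evolution of inviscid nonlinear pulses*, arXiv:1912.04559.
7. A. V. Gurevich and L. P. Pitaevskii, Sov. Phys. JETP **38**, 291 (1974).
8. S. P. Tsarev, Math. USSR Izv. **37**, 397 (1991).
9. G. A. El and A. L. Krylov, Phys. Lett. A **203**, 77 (1995).
10. F.-R. Tian and J. Ye, Comm. Pure Appl. Math. **52**, 655 (1999).
11. F.-R. Tian, Comm. Pure Appl. Math. **46**, 1093 (1993).
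12. T. Grava, *From the solution of the Tsarev system to the solution of the Whitham equations*, arXiv:nlin/0007016.
13. P. D. Lax and C. D. Levermore, Comm. Pure Appl. Math. **36**, 253, 571, 809 (1983).
14. S. Venakides, Comm. Pure Appl. Math. **38**, 125 (1985).
15. S. Jin, C. D. Levermore and D. W. McLaughlin, Comm. Pure Appl. Math. **52**, 613 (1999).
16. H. Flaschka, M. G. Forest and D. W. McLaughlin, Comm. Pure Appl. Math. **33**, 739 (1980); M. V. Pavlov, Theor. Math. Phys. **71**, 584 (1987).
17. P. D. Miller, *On the generation of dispersive shock waves*, arXiv:1510.03686.
18. H. Lewy and G. Stampacchia, Comm. Pure Appl. Math. **22**, 153 (1969); H. Lewy, J. Math. Mech. **17**, 861 (1968).
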